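\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\oS}{\mathsf S}
\newcommand{\oP}{\mathsf P}
\newcommand{\oO}{\mathsf O}

\title{Exceptional Legendrian connected sums of Hopf links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to coarse equivalence, the Legendrian realizations with tight complement of an arbitrary connected sum of Hopf links in contact 3-spheres, allowing any amount of Giroux torsion. They correspond to finite equivalence classes of combinatorial diagrams. When all summands share one component, we list them explicitly. We also show that the strongly exceptional realizations are determined by their classical invariants exactly when the link is a chain with at most four components.
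\end{abstract}

\maketitle

\section{Introduction}

A Legendrian link in an overtwisted contact 3-manifold is either \emph{loose}, meaning that it misses an overtwisted disk, or \emph{exceptional}. Loose links are determined up to contactomorphism by their classical invariants \cite{Ch1}. The exceptional ones have been classified for the unknot \cite{EF}, for torus knots \cite{EMM}, and for the Hopf link in $S^3$ \cite{GO} and in lens spaces \cite{CGO,Ch2}. Li and Onaran \cite{LO} treated the connected sum of two Hopf links when the complement has no Giroux torsion, and found that the classical invariants are complete. We know of no classification for more summands, or for two summands with torsion. Here we remove both restrictions.

Let $G$ be a finite tree with at least one edge. The link $L_G\subset S^3$ has an oriented unknot $K_v$ for each vertex and a positive Hopf clasp for each edge. Up to reorienting components, these are all the connected sums of Hopf links. The path with $n$ vertices gives the chain $A_n$, and \cite{LO} concerns $A_3$. We write $t_v$ and $r_v$ for the Thurston--Bennequin invariant and rotation number of $K_v$.

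Contact structures are cooriented, and contactomorphisms preserve coorientations. Two realizations are \emph{coarsely equivalent} if a contactomorphism carries one to the other, respecting labels and orientations. We call a realization \emph{non-loose} if its complement is tight. It has \emph{torsion} if its exterior contains a thickened incompressible torus with convex boundary that is not minimally twisting. A non-loose realization without torsion is \emph{strongly exceptional}. As in \cite{LO}, links in the tight sphere are counted too.

A \emph{local diagram} lives on an oriented sphere with at least two labelled points, called \emph{holes}. Each hole $x$ has a \emph{slope} $s_x\in\Z\cup\{\infty\}$. If all slopes are finite, put $e=\sum_x(s_x-1)$. There are two kinds of local diagram.
\begin{itemize}
\item A \emph{plain diagram} has finite slopes and consists of two integers $k_+,k_-\geq0$ with $k_++k_-=-e-2$.
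\item A \emph{curve diagram} is a nonempty union $\Gamma$ of disjoint circles, passing through exactly the holes of slope $\infty$, with alternating signs on the complementary regions. It is taken up to orientation-preserving homeomorphisms fixing the holes.
\end{itemize}
A region is \emph{empty} if it is a disk whose closure contains no hole. A curve diagram is \emph{round} if $\Gamma$ is one circle and bounds an empty region. A curve diagram with an empty region is replaced by the symbol $*$, unless it is round with $e\geq0$. The two round diagrams with $e=0$, which differ by their signs, are identified. We call this a \emph{flip}.

For a sign $\ep$ there are three operations at a hole $x$.
\begin{itemize}
\item $\oS_\ep$ lowers a finite slope by $1$. It adds $1$ to $k_\ep$ in a plain diagram. It keeps the picture of a curve diagram if $x$ lies in a region of sign $\ep$.
\item $\oP_\ep$ changes the slope $\infty$ to $1$ and pushes $x$ off $\Gamma$ to the side of sign $\ep$.
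\item $\oO_\ep$ changes a finite slope to $\infty$. If $x$ lies in a region of sign $\ep$, it adds a small circle through $x$. It does the same to a plain diagram with $k_{-\ep}=0$, treating the sphere as one region of sign $\ep$.
\end{itemize}
In the remaining cases $\oS_\ep$ and $\oO_\ep$ give $*$.

A \emph{diagram} for $G$ and $t=(t_v)$ assigns a local diagram $D_v$ to each vertex. It has a hole $v$ of slope $t_v$ and, for each neighbour $w$, a hole $w$ of slope $s_{vw}\in\{0,1,\infty,-1\}$, with $s_{wv}=1/s_{vw}$. A \emph{move} along an edge $vw$ changes the pair $(D_v,D_w)$ in one of two ways:
\begin{align*}
\text{(I)}\quad&(\oS_\ep D,\,D')\longleftrightarrow(D,\,\oP_\ep D'),&&\text{for slopes $1$ in $D$ and $\infty$ in $D'$},\\
\text{(II)}\quad&(\oS_\ep D,\,D')\longleftrightarrow(D,\,\oO_{-\ep}D'),&&\text{for slopes $0$ in $D$ and $-1$ in $D'$}.
\end{align*}
Here $D,D'\neq*$, and the slopes and operations refer to the hole $w$ of $D$ and the hole $v$ of $D'$. A diagram is \emph{admissible} if no sequence of moves leads from it to a diagram containing $*$. Let $\kappa$ be the total number of circles plus the number of edges of slope $-1$.

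\begin{theorem}\label{main}
For every $G$ and $t$, the non-loose Legendrian realizations of $L_G$ with Thurston--Bennequin invariants $t$, up to coarse equivalence, are in bijection with the admissible diagrams, up to moves. Moves preserve $\kappa$, and the ambient sphere is tight exactly when $\kappa=0$.
\end{theorem}

There are finitely many diagrams with given $t$ and $\kappa$. So admissibility and equivalence are decided by a finite check. Rotation numbers are given by formula \eqref{rot} below. We use this to find exactly how far the simplicity theorem \cite[Theorem 1.8]{LO} extends.

\begin{theorem}\label{simple}
The strongly exceptional realizations of $L_G$ are determined up to coarse equivalence by $(t_v,r_v)$ if and only if $L_G$ is $A_2$, $A_3$ or $A_4$. For every other tree there are two inequivalent ones with the same classical invariants in the same contact sphere.
\end{theorem}

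Now let $G$ be a star with centre $0$ and leaves $1,\dots,n$. Put $s_0=t_0$ and $s_i=\lceil-1/t_i\rceil$, with $s_i=\infty$ if $t_i=0$. A \emph{star diagram} is a local diagram $D\neq*$ with these slopes, together with an unordered word $\omega_i$ of signs for each leaf. The word has length $|t_i|-1$ if $t_i<0$, length $0$ if $t_i\in\{0,1\}$, and length $1$ if $t_i\geq2$.

In a curve diagram, the hole $i$ is \emph{mixed} if $\omega_i$ contains the sign opposite to that of its region. A mixed hole is \emph{free} if $t_i\leq2$ and \emph{rigid} if $t_i\geq3$. A disk region is \emph{small} if all holes in its closure are mixed and at most one is rigid. A \emph{jump} moves a free hole from a region of sign $\ep$ to an adjacent region and changes one letter $-\ep$ of its word to $\ep$. An \emph{exchange} applies when $\Gamma$ is one circle, $e=-1$, and one region contains a single hole, which is rigid with $t_i=3$. It reverses $\omega_i$ and the signs of both regions.

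\begin{theorem}\label{star}
For a star, the non-loose realizations correspond bijectively to the star diagrams, up to jumps and exchanges, that satisfy the following condition: if there is a small region, containing $j$ rigid holes, then $\Gamma$ is one circle and $e\geq-j$.
\end{theorem}

\begin{corollary}\label{count}
Suppose $t_1,\dots,t_n\neq0$. Let $(u_i,U_i)$ be $(|t_i|,|t_i|+1)$, $(1,2)$, $(2,3)$ or $(2,4)$ according as $t_i<0$, $t_i=1$, $t_i=2$ or $t_i\geq3$. Put $u=\prod u_i$ and $U=\prod U_i$, and let $\nu$ be the number of leaves with $t_i=3$.

\textup{(a)} The number of strongly exceptional realizations is
\[
\begin{cases}
2U,&\text{if } e\geq1,\\
2U-u,&\text{if } e=0,\\
2U-2u-\nu u/2,&\text{if } e=-1,\\
(-e-1)u,&\text{if } e\leq-2.
\end{cases}
\]

\textup{(b)} The non-loose realizations with torsion are those where $\Gamma$ has $m\geq2$ circles, or $m=1$ and $e\leq-2$. For $n=2$ and each such $m$, their number is
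\[(m+1)(m+2)+2(m+1)(g_1+g_2)+2g_1g_2+2(f_1+f_2),\]
where $(f_i,g_i)=(u_i-1,0)$ if $t_i\leq2$ and $(f_i,g_i)=(0,1)$ if $t_i\geq3$.
\end{corollary}

\begin{remark}
For $n=2$, part (a) agrees with \cite{LO} except when $t_0=2$, $t_1=3$ and $t_2\geq2$, up to symmetry. For $t_2=2$, $t_2=3$ and $t_2\geq4$ we find $14$, $20$ and $22$ links, where the arXiv version of \cite[Theorem 1.4]{LO} has $16$, $24$ and $24$. The lists of rotation numbers given there contain repetitions in these cases, and deleting them gives our numbers. For the Hopf link with $t_0=t_1=\pm1$ and given nonzero twisting we find two links, differing by the coorientation, where \cite[Theorem 1.2(e)]{GO} lists one.
\end{remark}

\begin{remark}
Stabilizing $K_v$ is the operation $\oS_\pm$ at the hole $v$ of $D_v$. So Theorem \ref{main} also determines all mountain ranges. We do not classify up to Legendrian isotopy, and we do not compute the $d_3$-invariants of the overtwisted spheres that occur.
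\end{remark}

Section 2 classifies the tight structures on the Seifert pieces of the exterior, extending \cite[Lemma 5.1]{H2}. Section 3 proves a gluing result by the state traversal method of Colin \cite{Co} and Honda \cite{H3}, using templates as in \cite{HKM}. The point is to move the connected sum annuli instead of the tori, so that only four slopes are ever needed. Section 4 proves the classification theorems, and Section 5 proves Theorem \ref{simple}. The conflict between mixed signs and torsion appears for torus knots in \cite{EMM}. Cyclic orders of components appear as invariants in \cite{DG,DET}.

\section{Tight contact structures on $\Sigma\times S^1$}

Let $\Sigma$ be a compact planar surface, and let $h$ be the fibre class of $\Sigma\times S^1$. We call the boundary tori holes. If $c_x$ is the component of $\partial\Sigma$ at the hole $x$, with its boundary orientation, then $c_x+sh$ has slope $s$. Slopes of tori parallel to a hole increase as we move inwards, passing from $+\infty$ to $-\infty$ if necessary. A convex hole is \emph{integral} if it has two dividing curves of integer slope, and \emph{vertical} if its dividing curves are fibres.

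An \emph{isomorphism} is a contactomorphism that preserves each boundary torus and acts trivially on its homology. We use Giroux flexibility without comment. In particular, isomorphisms can be glued along tori with two dividing curves.

\subsection{Known results}
A \emph{layer} is a $T^2\times I$ with convex ends, each with two dividing curves. We write $a\to b$ for a layer in which the slopes increase from $a$ to $b$. A layer is \emph{rotational} if it is obtained from $(T^2\times[z_0,z_1],\ker\alpha)$, with $\alpha=\cos z\,dx-\sin z\,dy$ and $z_0<z_1$, by perturbing the ends. Basic slices are rotational. If the slope $\infty$ does not occur inside a basic slice, its \emph{sign} is the sign of $\alpha(h)$ there. We use three facts.

\smallskip
(F1) \cite{Gi1,H1}. A minimally twisting tight layer is isomorphic to an invariant collar, or factors into basic slices along the shortest path in the Farey graph between its end slopes. Every intermediate slope is realized. Every choice of signs is tight. Two choices give the same layer if and only if they differ by shuffles within continued fraction blocks (\emph{blocks}), if and only if their relative Euler classes agree. The same holds for solid tori, where the path starts at the meridian and its first edge has no sign. If the path has one edge, the solid torus is \emph{standard}. Gluing to it a slice of either sign that ends at the next longitudinal slope gives a standard solid torus again.

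\smallskip
(F2) \cite{Gi1,H1}. Rotational layers are tight, and every tight layer that is not minimally twisting is rotational. A convex torus with two dividing curves, parallel to the ends of a rotational layer, cuts it into rotational layers or invariant collars. These are determined by the value of $z$ corresponding to its slope. Two basic slices $a\to b\to c$ of total angle less than $\pi$, with $a$ and $c$ adjacent in the Farey graph, form a tight layer only if that layer is rotational.

\smallskip
(F3) \cite[Section 4]{Gi2}, \cite[Section 4]{H2}. Suppose all holes are vertical, with any numbers of dividing curves; $\Sigma$ may be a disk. Every tight structure is isotopic to an $S^1$-invariant one. An invariant structure is determined by the signed multicurve $\Gamma\subset\Sigma$ over which the fibres are Legendrian, which has one endpoint for each dividing curve. It is tight if and only if $\Gamma$ has no contractible closed component. In that case the isotopy class of $\Gamma$ rel boundary is an invariant of the structure rel boundary.

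\smallskip
In a tight manifold, a layer with compressible core is minimally twisting. Otherwise it would contain a Legendrian divide of the compressing slope, which is an unknot with $tb=0$.

\subsection{Models}
Given a curve diagram, delete small disks around the holes. Take an invariant contact form $\beta+f\,d\theta$ such that $f$ vanishes transversely along $\Gamma$ and has the signs of the regions, and such that each hole of finite slope is linearly foliated with that slope. Perturb these tori to be integral. The result is the \emph{model} of the diagram. It is unique up to isomorphism, because for fixed $f$ the conditions on $\beta$ are convex.

The torus over a curve that crosses $\Gamma$ twice is convex with two vertical dividing curves. If the curve surrounds a finite hole $x$ and an arc from $x$ to $\Gamma$, this torus cuts off a basic slice $s_x\to\infty$. Its sign $\ep_x$ is the sign of the region containing $x$. Thus a model is obtained by gluing basic slices to a structure as in (F3), which also shows that models exist. \emph{Filling} a finite hole means gluing in the standard solid torus with meridian $s_x-1$. This extends the invariant structure over the hole.

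Let $J$ be the complement of a standard neighbourhood of a vertical ruling curve in an invariant collar of an integral torus. After a change of product structure, $J$ is the neighbourhood of two integral holes, of slopes $s$ and $s'$, joined by a convex vertical annulus whose two dividing arcs run across. From outside it looks like one hole of slope $s+s'-1$. Gluing $J$ to a hole \emph{splits} it, and removing $J$ \emph{merges} two holes. These operations preserve $e$. They preserve tightness, since the split manifold both contains and embeds in the original one.

For the model of a plain diagram, take the block $s_x\to s_x+1\to\dots\to s_x+k_++k_-$, with $k_\pm$ slices of sign $\pm$, starting at a hole $x$. Then split its other end into the remaining holes.

We identify relative Euler classes with their Poincar\'e duals. A slice of sign $\ep$ between consistently oriented primitive classes $a$ and $b$ contributes $\ep(a-b)$. The piece $J$ contributes nothing. An invariant piece with vertical holes contributes $\chi h$, where $\chi=\chi(R_+)-\chi(R_-)$ and $R_\pm$ are the unions of the regions of each sign on the sphere. So curve models and plain models have Euler classes
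\begin{equation}\label{eu}
\chi h+\sum_{s_x\neq\infty}\ep_x\bigl(c_x+(s_x-1)h\bigr)\qquad\text{and}\qquad(k_--k_+)h .
\end{equation}

\begin{lemma}\label{exist}
A tight structure whose holes are integral, or vertical with two dividing curves, is isomorphic to a model. If a vertical hole has more dividing curves, the same holds with $\Gamma$ having that many endpoints there.
\end{lemma}

\begin{proof}
Suppose some Legendrian fibre has twisting zero, as happens when a hole is vertical. A convex vertical annulus from an integral hole to such a fibre contains a bypass. So the hole has a collar $s\to\infty$. Remove such collars one after another and apply (F3).

Suppose there is no such fibre, and fix any hole $x$. A convex vertical annulus between two other holes has no boundary-parallel arc, since a bypass would produce a vertical torus. So all holes other than $x$ can be merged. The remaining layer avoids the slope $\infty$, and (F1) gives a plain model.
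\end{proof}

\begin{lemma}\label{split}
Splitting a finite hole of a curve model replaces it by two holes in the same region.
\end{lemma}

\begin{proof}
It suffices to split the integral end of a slice $s\to\infty$ of sign $\ep$. The result is tight, so it is a curve model. Filling the two new holes gives a standard solid torus, so by (F3) the multicurve is a single arc. Comparing the coefficients of the two classes $c_x$ in \eqref{eu} shows that both holes have sign $\ep$.
\end{proof}

\begin{proposition}\label{local}
A model is overtwisted exactly when its diagram is $*$. Two tight models are isomorphic exactly when their diagrams are equal, flips being identified. Gluing a slice $s-1\to s$, $1\to\infty$ or $\infty\to s$ of sign $\ep$ to a hole performs $\oS_\ep$, $\oP_\ep$ or $\oO_\ep$, respectively.
\end{proposition}

\begin{proof}
\emph{Gluing to curve models.} If the hole is vertical or has sign $\ep$, the slice extends the invariant structure, and the picture changes as stated. If the hole has sign $-\ep$, the result contains a non-rotational layer $s-1\to s\to\infty$. It is overtwisted by (F2).

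\emph{Tightness of curve models.} If no region is empty, apply $\oO_{\ep_x}$ at every finite hole $x$. The result is tight by (F3), and it contains the model.

Suppose a circle $\gamma$ bounds an empty region. If $\Gamma\neq\gamma$, every finite hole can be joined to $\Gamma\setminus\gamma$ within its region, and (F3) shows that the model is overtwisted. If $\Gamma=\gamma$, use Lemma \ref{split} to merge down to two holes, of slopes $s$ and $s'$. We get the non-rotational layer $s\to\infty\to-s'$, with $e=s+s'-2$. For $e\geq0$ this is a shortest path, hence tight. For $e=0$ it is a block, and the shuffle is the flip. For $e<0$ it contains a non-rotational layer $s\to\infty\to s-1$, hence is overtwisted.

\emph{Distinguishing curve models.} Suppose the models of $D$ and $D'$ are isomorphic and $D$ has no empty region. Glue to both the slices that perform $\oO_{\ep_x}$ on $D$. Both results are tight. So the holes have the same signs in $D'$, and $D'$ has no empty region. An isomorphism is isotopic to the product of a diffeomorphism of $\Sigma$ with the identity. Hence (F3) gives $D=D'$. Two round diagrams with $e\geq1$ are distinguished by the sign $\ep$ for which $\oS_\ep$ gives a tight result.

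\emph{Plain models.} These are tight by (F1). Gluing $s_x-1\to s_x$ with either sign gives a plain model again, so a plain model is never a curve model. By the proof of Lemma \ref{exist}, its block can be placed at any hole, and \eqref{eu} recovers $k_\pm$. This gives uniqueness and the rule for $\oS_\ep$.

Finally, glue $\infty\to s$ to the block. If $k_{-\ep}=0$, the union is one basic slice, and Lemma \ref{split} gives the stated picture. Otherwise a shuffle produces a non-rotational layer $\infty\to s\to s+1$, which is overtwisted.
\end{proof}

\section{Tight contact structures on the link exterior}

The exterior $M$ of $L_G$ is a union of pieces $M_v=\Sigma_v\times S^1$. Here $\Sigma_v$ is a disk spanning $K_v$, punctured by the neighbouring components, and the fibre is the meridian $\mu_v$. The hole $v$ of $M_v$ is a component $\partial_v$ of $\partial M$, of slope $t_v$. For each edge $vw$, the hole $w$ of $M_v$ is glued to the hole $v$ of $M_w$. The boundary curves of $\Sigma_v$ and $\Sigma_w$ there are $-\mu_w$ and $-\mu_v$. So the slope $s$ seen from $M_v$ is the slope $1/s$ seen from $M_w$.

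For the sake of an induction, in this section each $\partial_v$ may be integral, or vertical with any number of dividing curves. Let $\xi$ be a contact structure on $M$ with such a boundary.

A \emph{normal torus} for an edge is a convex torus isotopic to the torus of that edge, with two dividing curves of slope $0$, $1$, $\infty$ or $-1$. A \emph{system} is a collection of disjoint normal tori, one for each edge, isotopic to the standard collection. It cuts $M$ into \emph{pieces}. Two systems are \emph{related} if they are joined by steps of the following two kinds:
\begin{itemize}
\item replace one torus by a normal torus for the same edge that is disjoint from the system;
\item pass to the image system under a contactomorphism that is the identity near $\partial M$.
\end{itemize}
A system is \emph{stable} if all systems related to it have tight pieces.

\begin{proposition}\label{glue}
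\textup{(a)} If $\xi$ is tight, it has a system, and every normal torus belongs to one.

\textup{(b)} If $\xi$ has a stable system, then $\xi$ is tight and any two systems are related.
\end{proposition}

We first treat a single edge $vw$, so that $M=T^2\times I$. Measure slopes from $M_v$. They increase from $p=-1/s_w$ at $\partial_w$ to $q=-s_v$ at $\partial_v$, where $s_v,s_w\in\Z\cup\{\infty\}$ are the slopes of these holes in their own pieces.

\begin{lemma}\label{two}
The proposition holds for one edge if both ends have two dividing curves.
\end{lemma}

\begin{proof}
If $p$ or $q$ is one of the four normal slopes, a torus very close to that end is normal. It is related to every normal torus, and one of its pieces is isomorphic to $M$. This proves everything.

So assume that $a=|s_v|$ and $b=|s_w|$ are finite and at least $2$. A tight $M$ contains a torus of slope $1$, which gives (a).

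Let $T$ be stable. Move it to a torus $T_1$ at the first normal slope after $p$. In the tight piece beyond $T_1$, choose $T_2$ at the last normal slope before $q$. These tori cut $M$ into layers $X_1,X_2,X_3$. By stability, $X_1\cup X_2$ and $X_2\cup X_3$ are tight.

If $X_2$ is not minimally twisting, both unions are rotational, and hence so is $M$. Thus $M$ is tight. By (F2), the tori $T_1$ obtained from any two normal tori differ by a contactomorphism fixed near $\partial M$.

Otherwise $X_2$ is an invariant collar or one of the slices $1\to\infty$, $0\to1$, $0\to\infty$. The path of $X_1$ is $\frac1b\to\dots\to\frac12\to1$ or $-\frac1b\to0$. The path of $X_3$ is $1\to2\to\dots\to a$ or $\infty\to-a$. In all four cases the concatenation is a shortest path, so $M$ is tight by (F1).

The factorizations obtained from two normal tori differ by shuffles and a contactomorphism fixed near $\partial M$. A shuffle involves two consecutive slices in a block. Since $\frac12\to1\to2$ is not a block, these slices lie on the same side of $T_1$ or on the same side of $T_2$. So each shuffle can be made while keeping one of these tori fixed. Hence the two normal tori are related.
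\end{proof}

\begin{lemma}\label{many}
The proposition holds for one edge if $\partial_v$ has more than two dividing curves.
\end{lemma}

\begin{proof}
Here $q=\infty$. Suppose $\xi$ is tight. If $p=\infty$, then $\partial_w$ is integral and a parallel copy of it is normal. If $p\neq\infty$, the imbalance principle on an annulus of slope $p$ gives bypasses that reduce the number of dividing curves of $\partial_v$ to two. This proves (a).

Call a normal torus $Z$ \emph{outer} if it has slope $\infty$ and the piece $N$ between $Z$ and $\partial_v$ is tight and invariant, with two arcs of its multicurve running across the annulus. Collapsing the inner circle of the annulus encodes $N$ as a chord diagram $\Delta$ in a disk with a marked chord $a$. Let $Y$ be the other piece. We can glue an invariant $T^2\times I$, say $E$, to $\partial_v$ so that the multicurve of $N\cup E$ consists of just the two crossing arcs. Then $M\cup E\cong Y$.

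Suppose the piece between a normal torus and $\partial_v$ is tight. By Lemma \ref{exist} it is described by a multicurve in a disk with one hole. A curve that surrounds the hole and all closed components, and crosses one chord twice, gives an outer torus. Thus a stable torus is related to an outer torus, whose piece $Y$ is tight. Hence $M\subset M\cup E$ is tight.

It remains to relate two outer tori $Z,Z'$ in a tight $M$. We use primes for the data of $Z'$. If $(\Delta,a)=(\Delta',a')$, then $N\cong N'$ and $Y\cong M\cup E\cong Y'$. These isomorphisms combine into a contactomorphism fixed near $\partial M$, and we are done.

The marked chord can be changed as follows. Suppose $Y$ ends in a slice $1\to\infty$ of sign $\ep$. Let $R_\ep$ be the region of $\Delta$ of sign $\ep$ adjacent to $a$. The union of $N$ with this slice is a piece of a normal torus, and it is the model of $\Delta$ with a hole in $R_\ep$. So every chord bounding $R_\ep$ is the marked chord of an outer torus related to $Z$, and the new $Y$ is isomorphic to the old one. If $Y$ can end in a slice of either sign, iterating this reaches every chord.

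Assume for now that $\partial_w$ has two dividing curves. There are three cases.

(1) $Y$ is an invariant collar. Then (F3), applied to $M$ and $Y'$, gives $(\Delta,a)=(\Delta',a')$.

(2) $Y$ is rotational, ending with sign $\ep$. Extend it rotationally past $\partial_w$ until the slope is $\infty$. The extended $M$ is invariant and tight. Its multicurve is $\Delta$ together with one arc and some essential closed curves, all lying around the inner boundary inside $R_\ep$. Apply (F3) to the extended $M$ and $Y'$. It shows that $\Delta'=\Delta$ and that $a'$ bounds $R_\ep$, which suffices.

(3) $Y$ is minimally twisting and its slices have both signs. Its path is $\frac1b\to\dots\to1\to\infty$ or $-\frac1b\to0\to\infty$, with $b\geq2$. Glue to $\partial_w$ the standard solid torus with meridian $0$ in the first case and $-1/(b-1)$ in the second. Let $d$ be the denominator of this meridian.

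By (F1), $Y$ becomes a tight solid torus. The filled $M$ embeds in it, so $Y'$ also becomes a tight solid torus. There is one such solid torus if $d=1$, and there are two if $d\geq2$. Each is invariant under the circle action extending the fibration, with a core of order $d$ and a single dividing chord in the quotient. For $d\geq2$ the core lies on one side of the chord, and for $Y$ this is the side of the sign $\ep$ of its last slice.

The $d$-fold cover of the filled $M$ is therefore the invariant solid torus given by the lift of $\Delta$, and also the one given by the lift of $\Delta'$. By (F3) these lifts agree. Hence $\Delta=\Delta'$. If $d\geq2$, the lift also determines the region containing the core, so $a'$ bounds $R_\ep$. If $d=1$, then $Y$ is a block, so it can end with either sign. In both cases we are done.

Finally suppose $\partial_w$ also has more than two dividing curves, so $p=0$. Choose an outer torus for $\partial_w$ in $Y$, and glue the corresponding $E$ to $\partial_w$. The enlarged $M$ is isomorphic to a submanifold of $M$, so it is tight. The enlarged $Y$ is isomorphic to a layer $0\to\infty$ in $Y$, which is rotational. Case (2) now gives $\Delta'=\Delta$, with $a'$ bounding $R_\ep$.
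\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
We induct on the number of edges, starting from Lemmas \ref{two} and \ref{many}. Choose $v$ of valence at least two. Take a vertical annulus in $M_v$, with boundary on $\partial_v$, that separates the other holes of $M_v$ into two nonempty groups. Make its boundary Legendrian, with each component meeting the dividing set twice. If $\partial_v$ is vertical, use small perturbations of two different dividing curves. Below, \emph{annulus} means a convex annulus isotopic to this one rel boundary.

An annulus cuts $M$ into two \emph{halves}, built in the same way from trees with fewer edges. Round the corners. If $\partial_v$ is integral and both dividing arcs of the annulus run across, the new boundary torus of a half is integral. In every other case some fibre misses its dividing set. By Giroux's criterion it is then vertical, provided it has a tight collar. So the induction hypothesis applies to any half whose new boundary has a tight collar. Taking the annulus disjoint from a given normal torus proves (a).

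Let $\mathcal T$ be stable. Say that a system \emph{respects} an annulus if it is a union of systems in the two halves. Call an annulus \emph{good} if it is respected by a system related to $\mathcal T$.

Steps in a half are steps in $M$, and the pieces in a half are contained in pieces in $M$. So for a good annulus the two half systems are stable. By induction, both halves are tight, and \emph{every} system respecting the annulus is related to $\mathcal T$.

Let $B$ be good, and let $B'$ be an annulus that cobounds a product region with $B$. Say this region lies in the half $M'$ of $B$. The half of $B'$ contained in $M'$ is tight, so it has a system. Together with a system in the other half of $B$, this gives a system respecting both $B$ and $B'$. It is related to $\mathcal T$, so $B'$ is good.

By isotopy discretization \cite{Co,H3}, any two annuli are joined by a sequence in which consecutive ones have disjoint interiors and cobound a product region. Since $\mathcal T$ respects some annulus, all annuli are good. Every system respects some annulus, so it is related to $\mathcal T$. An overtwisted disk could be avoided by some annulus, and it would then lie in a tight half. So $\xi$ is tight.
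\end{proof}

\section{Realizations}

\subsection{Arbitrary trees}

\begin{proof}[Proof of Theorem \ref{main}]
Coarse equivalence classes of non-loose realizations are the same as isomorphism classes of tight structures on $M$ with integral boundary of slopes $t_v$. Gluing the models of a diagram gives a contact structure on $M$ with a system. Conversely, a system with tight pieces has a well-defined diagram, by Lemma \ref{exist} and Proposition \ref{local}.

On a torus of slope $s$, seen from $M_v$, we have $\alpha(\mu_w)=s\,\alpha(\mu_v)$. So a slice $0\to1$ of sign $\ep$ for $M_v$ is a slice $1\to\infty$ of sign $\ep$ for $M_w$. A slice $-1\to0$ of sign $\ep$ for $M_v$ is a slice $\infty\to-1$ of sign $-\ep$ for $M_w$. Exchanging $v$ and $w$ gives the other two slices between consecutive normal slopes. By Proposition \ref{local}, the moves (I) and (II) are exactly the effects of passing a torus across such a slice.

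Two disjoint normal tori for one edge, in a tight piece, cobound an invariant collar or a union of such slices. A contactomorphism fixed near $\partial M$ acts trivially on $H_1(M)$, hence on the homology of each edge torus, so it does not change the diagram. It follows that a system is stable if and only if its diagram is admissible. In that case related systems have diagrams that differ by moves.

By Proposition \ref{glue}, admissible diagrams give tight structures, and every tight structure arises in this way. Moves do not change the structure. The edge tori are boundary-parallel or are the tori of the JSJ decomposition, so an isomorphism carries systems to systems. Since all systems are related, isomorphic structures have diagrams that differ by moves. This proves the bijection.

Move (I) changes neither term of $\kappa$, and move (II) trades an edge of slope $-1$ for a circle. If some $D_v$ is a curve diagram, there is a Legendrian meridian of $K_v$ with $tb=0$, so the sphere is overtwisted. If an edge $vw$ has slope $-1$, stabilize $K_v$ and apply (II). This produces a circle or $*$, so the sphere is again overtwisted.

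If $\kappa=0$, all local diagrams are plain and all edges have slope $1$. There are $\prod|t_v|$ such diagrams if all $t_v<0$, and none otherwise. In the tight sphere, start from a realization with all $t_v=-1$, built by adding small meridians. Its stabilizations give $\prod|t_v|$ links with distinct rotation numbers. These have $\kappa=0$, so they account for all such diagrams.
\end{proof}

\subsection{Stars}

\begin{proof}[Proof of Theorem \ref{star}]
Given a system with tight pieces, move the torus of each leaf $i$ outwards to the first normal slope, which is $s_i$. The leaf piece becomes minimally twisting. Let $\omega_i$ list the signs of its slices, seen from the centre. If the enlarged central piece is tight, we obtain a star diagram.

Conversely, the original system is recovered by enlarging each leaf piece by a collar of the hole $i$ in the central piece, ending at a normal slope. Call the enlarged layer $W$. We show that if a star diagram satisfies the condition, then every such $W$ is tight, and refactoring $W$ changes the star diagram only by jumps, flips and exchanges. These preserve the condition. So the diagram is admissible, and its equivalence class is as claimed. By Proposition \ref{local}, the possible collars are found by undoing $\oS$, $\oP$ and $\oO$.

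If $D$ is plain, only $\oS$ can be undone. A nontrivial collar makes $W$ follow part of $-1\to0\to1$ if $t_i=1$, or $-1/t_i\to0\to1$ if $t_i\geq2$. These are shortest paths, and the second is not a block. So $W$ is tight and $\omega_i$ is unchanged. By \eqref{eu}, $D$ is unchanged too.

Let $D$ be a curve diagram. Up to slope $\infty$ the collar is rotational, with the sign of the hole. To pass $\infty$ we must undo $\oO$. This requires that $D$ be round, or that $i$ be the only hole in the closure of a disk region. If undoing $\oO$ removes the only circle, it leaves a plain diagram in which $e$ has become $e-s_i-1$. This forces
\begin{equation}\label{room}
e\leq s_i-1 .
\end{equation}

If $D$ is round, then \eqref{room} gives $s_i=1$ and $e=0$, and the collar stops at slope $-1$. Then $W$ is the block $-1/t_i\to\dots\to1\to\infty\to-1$. It is tight, and its shuffles are jumps and flips. In all other cases the whole collar is rotational.

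If the hole is not mixed, $W$ is then rotational. It is tight and has only one factorization at the slope $s_i$.

Suppose the hole is mixed. If the collar does not pass $\infty$, then $W$ follows a shortest path, and the shuffles that change $\omega_i$ are the jumps. If it passes $\infty$, the region of the hole is small. So $\Gamma$ is one circle, $e\geq-j$, and \eqref{room} holds. For a free hole this gives $s_i=1$ and $e=0$, and $W$ is the block above. For a rigid hole it gives $e=-1$, and the collar stops at $-1$. Then $W$ follows the shortest path $-1/t_i\to0\to-1$. This is a block exactly when $t_i=3$, and its shuffle is the exchange.

The same layers show that all jumps and exchanges preserve the contact structure. Finally suppose the condition fails. Jump all free holes out of the offending small region. If it becomes empty, the central diagram is $*$. Otherwise it contains one rigid hole, and either $\Gamma$ is disconnected or $e\leq-2$. In both cases this hole has a rotational collar $0\to\infty\to0$. The resulting $W$ is neither minimally twisting nor rotational, so it is overtwisted by (F2).
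\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
We first decide which links have torsion. If $\Gamma$ is disconnected, choose two circles $\gamma,\gamma'$ bounding a common region. Take a perturbation of $\gamma$ that crosses $\gamma$ twice, and a parallel curve pushed by a finger across $\gamma'$. The tori over them cobound a layer $\infty\to\infty$ that is not minimally twisting. If $\Gamma$ is one circle and $e\leq-2$, merge the holes on each side. This leaves a rotational layer $s\to\infty\to-s'$ with $s\leq-s'$, which is not minimally twisting either.

For the converse, note that the leaf piece embeds in the standard solid torus that fills the hole $i$. If $D$ is plain, or if $\Gamma$ is one circle and $e\geq0$, filling all leaves embeds $M$ in a solid torus. This solid torus is tight by (F1), so there is no torsion.

If $\Gamma$ is one circle and $e=-1$, the region not containing the hole $0$ contains a hole $i$ that is not free. Filling the other leaves embeds $M$ in a layer $-1/t_i\to s_i\to\infty\to s_i-1$ of angle less than $\pi$. It is rotational if $i$ is not mixed, and it follows the shortest path $-1/t_i\to0\to-1$ if $i$ is rigid. So it is tight and minimally twisting, and again there is no torsion.

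Now we count. There are $u_i$ words $\omega_i$, so there are $(-e-1)u$ plain star diagrams when $e\leq-2$. Up to jumps, a picture with one circle is given by the sign of the hole $0$ and a minimally twisting layer $-1/t_i\to\infty$ for each leaf. This gives $2U$ classes.

Of these, $2u$ have a round representative. They are paired by flips if $e=0$ and excluded if $e=-1$. If $e=-1$, each leaf with $t_i=3$ accounts for $u$ further classes, which are paired by exchanges. This proves (a).

In (b) no small regions are allowed, and each circle separates one hole from the other two. If no hole is mixed, we distribute $m$ circles among three holes and choose a sign, in $(m+1)(m+2)$ ways. No circle may surround a mixed hole alone. So one rigid hole and one unmixed leaf give $2(m+1)$ diagrams, and two rigid holes give $2$. A free hole $i$ has $f_i$ types up to jumps. It requires the other leaf to be unmixed, and then gives $2f_i$ diagrams. Adding these proves (b).
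\end{proof}

\section{Some computations}

\subsection{Rotation numbers}
The relative Euler class of $M$ is $\sum r_v\mu_v$, with the usual convention that $\oS_+$ at $\partial_v$ is the negative stabilization. In a curve diagram $D_v$, let $\rho_v$ and $\ep_{vw}$ be the signs of the holes $v$ and $w$, and let $\chi_v=\chi(R_+)-\chi(R_-)$. Holes of slope $\infty$ get the sign $0$. For a plain diagram put $\rho_v=\ep_{vw}=0$ and $\chi_v=k_--k_+$.

The boundary curves of $\Sigma_v$ are $\sum_{w\sim v}\mu_w$ and the classes $-\mu_w$. So adding up \eqref{eu} gives
\begin{equation}\label{rot}
r_v=\chi_v+\rho_v(t_v-1)+\sum_{w\sim v}\bigl(\ep_{vw}(s_{vw}-1)+\rho_w-\ep_{wv}\bigr),
\end{equation}
where $\ep_{vw}(s_{vw}-1)$ is read as $0$ if $s_{vw}=\infty$.

\subsection{Links with the same classical invariants}

\begin{lemma}\label{three}
The star with three leaves has two inequivalent strongly exceptional realizations with the same classical invariants, in the same contact sphere.
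\end{lemma}

\begin{proof}
Take $t_0=1$ and $t_1=t_2=t_3=0$. Let $\Gamma$ be one circle through the holes $1,2,3$, with the hole $0$ in the positive region. The two cyclic orders give inequivalent non-loose links, by Theorem \ref{star}. Both have $r=(0,1,1,1)$.

Gluing the neighbourhoods of $K_1,K_2,K_3$ back in gives the same exterior of $K_0$ in both cases, so the ambient spheres agree. Filling the hole $0$ as well gives the tight $S^2\times S^1$. Every torus in it is compressible, so there is no torsion.
\end{proof}

\begin{lemma}\label{five}
The same is true for $A_5$.
\end{lemma}

\begin{proof}
Number the vertices in order and take $t=(3,1,1,1,3)$. Put $s_{21}=s_{45}=0$ and $s_{23}=s_{43}=\infty$. Let $D_3$ be plain, with $k_\pm=0$. Let each of the other four local diagrams be one circle through its hole of slope $\infty$. For a sign $\rho$, put
\[\rho_2=\rho,\quad\rho_1=\ep_{21}=-\rho,\qquad\rho_4=-\rho,\quad\rho_5=\ep_{45}=\rho .\]
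By \eqref{rot}, all rotation numbers vanish.

Moves along the edge $12$ reach only the three positions $s_{21}=0,1,\infty$. In the last two, $D_1$ is round with $e=2$ and $e=1$, so neither $*$ nor a flip occurs. We cannot pass $s_{21}=\infty$, because the circle of $D_2$ then contains two holes. We cannot pass $s_{21}=0$, because undoing $\oO$ in $D_1$ would require a plain diagram with $e=0$.

No move along the edge $23$ is possible. Indeed $D_3$ has $k_\pm=0$, and the closure of each region of $D_2$ always contains a hole other than $3$. The other two edges behave symmetrically.

So the class consists of nine diagrams, it is admissible, and $\rho_2$ is constant on it. The two values of $\rho$ therefore give inequivalent links. They differ by reversing the coorientation. This preserves $d_3$, so they lie in the same overtwisted sphere.

An incompressible torus in $M$ is parallel to an edge torus or to $\partial_2$, $\partial_3$ or $\partial_4$. Torsion along an edge torus would give normal tori of all four slopes. Each would belong to a system by Proposition \ref{glue}, but no edge takes all four slopes in our class.

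Torsion along $\partial_v$ would give a rotational collar of angle $\pi$, whose complement has a system. Then $D_v$ would have a disk region whose closure contains only the hole $v$. This does not happen for $v=2,3,4$.
\end{proof}

\subsection{Proof of Theorem \ref{simple}}
A tree that is not a path with at most four vertices contains one of the trees of Lemmas \ref{three} and \ref{five}. Add the missing components to both links, one at a time, as small Legendrian meridians with $tb=-1$. The new exteriors lie in the old ones, so they are tight and have no torsion. The classical invariants still agree. The links are inequivalent because their sublinks are.

For $A_2$, the exterior is a minimally twisting layer, so (F1) applies, as in \cite{GO}. It remains to treat $A_3$ and $A_4$. Number the vertices in order, and move the leaf tori outwards as for stars. Jumps and exchanges are shuffles in a collar of a leaf, so they make sense here too.

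\emph{Step 1: cutting off the ends.} If $D_2$ is a curve diagram, it has only one circle. Otherwise one of its three holes would be the only hole in the closure of a disk region, and its collar would extend to the next circle, giving torsion. Also, if there is no hole of slope $\infty$ and both regions contain holes, then $e\geq-1$, as in the proof of Corollary \ref{count}.

If the hole $1$ is free, jump it into the region of the hole $2$. Now cut off a submanifold $Q$ containing $\partial_1$ and $\partial_2$, along a torus parallel to that of the edge $23$. If $D_2$ is plain, or if the holes $1$ and $2$ lie in one region, do this by merging these holes. Otherwise use a vertical torus with two dividing curves. Formula \eqref{rot} gives the following.
\begin{itemize}
\item If the holes are merged, then $|r_1|\leq|t_1|-1$ for $t_1<0$ and $|r_1|=t_1-1$ for $t_1>0$. In this case $r_1$ determines $\omega_1$.
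\item If they are not merged and the hole $1$ is not mixed, then $r_1=\rho_2(|t_1|+1)$.
\item If they are not merged and the hole $1$ is rigid, then $r_1=\rho_2(3-t_1)$.
\end{itemize}
So $(t_1,t_2,r_1)$ determines $Q$, unless $t_1=3$ and $r_1=0$. In that case there are two possibilities $Q_\pm$, according to $\rho_2$. By \eqref{eu} their Euler classes are $\pm(\mu_3+(t_2-1)\mu_2)$.

For $A_4$, cut off $Q'$ at the other end in the same way. For $A_3$, let $Q'$ be empty. What remains is a minimally twisting layer $X$.

Let $\xi$ and $\tilde\xi$ have the same classical invariants. If they have the same $Q$ and $Q'$, then their layers $X$ and $\tilde X$ have the same end slopes. They also have the same Euler class, since $H_1(X)$ injects into $H_1(M)$. So $\xi\cong\tilde\xi$ by (F1). We reduce the other cases to this one.

\emph{Step 2: one end differs.} Say $\xi$ contains $Q_+$, $\tilde\xi$ contains $Q_-$, and $Q'$ is the same for both. Put $c=-\mu_3$ and $h=\mu_2$. The Euler classes of $X$ and $\tilde X$ differ by $2(c-(t_2-1)h)$.

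These layers run from $-1/s$ to $\infty$, for some $s\in\Z\cup\{\infty\}$. We have $s\neq0$, since the classes differ. Up to sign, the slices contribute as follows:
\[
\begin{array}{c|cccc}
s&<0&1&\geq2&\infty\\\hline
\text{classes}&c,\dots,c&c-2h&(s-1)c-h,\ \ c-h&c-h
\end{array}
\]
Comparing coefficients, we find one of two outcomes. The first is $s=3$ and $t_2=1$. Then adding the last slice of $X$ to $Q_+$ gives one circle with holes on both sides and $e=-2$, which is excluded.

In the second outcome, $t_2$ is $1,3,2,2$ in the four columns, and after a shuffle the last slice of $X$ is positive. That slice starts at slope $1,-1,0,0$, respectively. Adding it to $Q_+$ puts the hole $3$ in the region of the hole $2$, and gives $e=-1$ in each column. The hole $1$ is rigid, has $t_1=3$, and is alone in its region. An exchange turns $Q_+$ into $Q_-$ without touching $Q'$, and Step 1 applies.

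\emph{Step 3: both ends differ.} Now $X$ and $\tilde X$ are slices $0\to\infty$, of signs $\sigma$ and $\tilde\sigma$. The class of $X$ is $-\sigma(\mu_2+\mu_3)$. The absence of torsion gives $t_2,t_3\geq2$. With $\rho_2,\rho_3$ referring to $\xi$, equality of the Euler classes reads
\[\rho_2(t_2-1)+\rho_3=\rho_3(t_3-1)+\rho_2=(\sigma-\tilde\sigma)/2\in\{0,\pm1\}.\]
Hence $\rho_3=-\rho_2$ and $t_2=t_3=2$. So $\sigma$ equals $\rho_2$ or $\rho_3$, and an exchange applies to $\xi$ at the corresponding end. Afterwards only one end differs, and Step 2 completes the proof. \qed

\end{document}
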